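\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bT}{\mathbf{T}_{2n,g_n}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sepsys}{sepsys}

\begin{document}

\title{\textbf{A short proof that the separating systole of high genus triangulations is logarithmic}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Louf proved that a uniform triangulation whose genus is proportional to its size has a separating systole of logarithmic order. We give a short proof whose only enumerative input is the Goulden--Jackson recurrence, read as a sum over weighted trees. It uses no local limit, no asymptotic enumeration and no systolic inequality. The same trees also give a quick derivation of the convergence of the genus ratio from that of the size ratio.
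\end{abstract}

\section{Introduction}

This paper is about random triangulations whose genus grows linearly with their number of faces. Budzinski and Louf~\cite{BL} identified their local limit, and deduced their asymptotic number up to a subexponential factor. Building on this, Budzinski, Chapuy and Louf~\cite{BCL} showed that the diameter is logarithmic, and Lions~\cite{Lions} recently found the first order of typical distances.

We consider the \emph{separating systole}: the least length of a closed path, simple or not, that is null-homologous without being contractible (see~\cite{PWX} for its study on random hyperbolic surfaces). Throughout, $\theta\in(0,1/2)$ is fixed, $g_n/n\to\theta$, and $\bT$ is uniform among rooted triangulations with $2n$ faces and genus $g_n$. Our purpose is to give a simpler proof of the main theorem of~\cite{Louf25}.

\begin{theorem}[Louf]\label{thm_sepsys}
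There are constants $0<A<B$, depending only on $\theta$, such that
\[A\log n\leq \sepsys(\bT)\leq B\log n\]
with probability tending to $1$ as $n\to\infty$.
\end{theorem}

For the lower bound we keep the plan of~\cite{Louf25}: extract from a short separating cycle a subgraph with at most two independent cycles, cut along it, and apply a union bound. Both of its main ingredients get new proofs.

The first ingredient is a bound on the number of pairs of triangulations of positive genus. In~\cite{Louf25} it comes from an analysis of four regimes, which relies on the asymptotics of~\cite{BL} (hence on the local limit) and on a ratio estimate and a concavity result from~\cite{BCL}. We obtain the bound we need directly from the Goulden--Jackson recurrence, through two operations on weighted trees: removing a node, and grafting one tree onto another. This is the main new point. The closest earlier argument that we know is in~\cite{Louf20}, for quadrangulations. There, handles are moved from the small map of a pair to the large one, and the resulting bound excludes short cycles near the root, but not in the whole map.

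The second ingredient is the extraction of the subgraph. The \emph{thin} and \emph{fat eights} of~\cite{Louf25}, which resemble the tangles of~\cite{MT}, are found by rerouting a cycle that is minimal for a lexicographic order. We instead contract a spanning tree of an arbitrary cycle, in the spirit of the fundamental cycle method~\cite{Tho}. A single cutting operation then covers all cases.

The upper bound is quoted in~\cite{Louf25} from~\cite{CHM}, where it is transferred from a Riemannian inequality of Sabourau~\cite{Sab}. We include a direct proof. Its idea, which is to take the commutator of two short loops in a graph carrying the homology of the surface, appears in the work of Karam~\cite{Kar}.

The second theorem of~\cite{Louf25} comes as a byproduct. Write $\tau(n,g)$ for the number of rooted triangulations with $2n$ faces and genus $g$. It is proved in~\cite{BL} that, for an explicit $\lambda(\theta)>0$ and every sequence with $g_n/n\to\theta$,
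\begin{equation}\label{eq_size}
\frac{\tau(n-1,g_n)}{\tau(n,g_n)}\to\lambda(\theta).
\end{equation}
We use~\eqref{eq_size} only for the next statement, and not for Theorem~\ref{thm_sepsys}.

\begin{theorem}[Louf]\label{thm_ratio}
The genus ratio $n^2\tau(n,g_n-1)/\tau(n,g_n)$ converges to the number $\psi(\theta)$ given in~\eqref{eq_psi}.
\end{theorem}

\section{Definitions and notations}

\subsection{Maps}

A \emph{map} is a finite connected graph, possibly with loops and multiple edges, with a cyclic order of the half-edges around each vertex. This is the same as a cellular embedding in a closed oriented surface. A \emph{triangulation} is a map with faces of degree $3$ and a distinguished oriented edge, its \emph{root}. The set of triangulations with $2n$ faces and genus $g$ is $\T(2n,g)$. Its elements have $6n$ oriented edges and $n+2-2g$ vertices.

Let $K$ be a connected subgraph of a triangulation $t$, with $\ell\geq1$ edges. It inherits cyclic orders from $t$, so it is a map with its own faces. To \emph{cut $t$ along $K$} is to undo the gluing of the triangles along the edges of $K$. The result is homeomorphic to the complement of an open regular neighbourhood of $K$, and its connected components are called \emph{pieces}. It has one boundary circle for each face of $K$. These circles are disjoint and have total length $2\ell$.

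\subsection{Cycles, homotopy and homology}

A \emph{cycle} is a closed path, which may repeat vertices and edges. A cycle on the surface $S$ is \emph{separating} if its class in $H_1(S;\Z)$ is zero. As in~\cite{Louf25}, SNCC stands for separating non-contractible cycle, and $\sepsys(t)$ is the least length of an SNCC of $t$.

We use three classical facts on a closed oriented surface $S$ of genus $g\geq2$. The group $H_1(S;\Z)$ is isomorphic to $\Z^{2g}$. A simple closed curve is null-homologous if and only if it disconnects $S$. Every abelian subgroup of $\pi_1(S)$ is cyclic~\cite{Pre}.

\section{Preliminaries: enumeration}

This section proves the four estimates below. The letter $C$ denotes a constant that depends only on $\eps$ and may change from line to line.

\begin{proposition}\label{prop_enum}
Let $\eps\in(0,1/2)$. For $m$ large enough and $\eps m\leq g\leq(\frac12-\eps)m$,
\begin{align}
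\tau(m+1,g)&\leq C\tau(m,g),\label{eq_a}\\
\tau(m,g-1)&\leq Cm^{-2}\tau(m,g),\label{eq_b}\\
\sum_{h_1,h_2\geq1}\tau(n_1,h_1)\tau(n_2,h_2)&\leq Cm^{-4/3}\tau(m,g),\label{eq_c}\\
\sum_{h_1\geq0,\,h_2\geq1}n_1\tau(n_1,h_1)\tau(n_2,h_2)&\leq C\tau(m,g),\label{eq_d}
\end{align}
where both sums run over $h_1+h_2=g$ and $n_1+n_2=m$ with $n_1,n_2\geq1$.
\end{proposition}

Inequality~\eqref{eq_a} is a case of the bounded ratio lemma of~\cite{BL}, which we reprove along the way. The crucial estimate is~\eqref{eq_c}, where any exponent less than $-1$ would be enough.

\subsection{Previous results}

We need a single result. Set $\tau(0,g)=\mathbf 1_{g=0}$ and
\[Z(n+2,g)=(3n+2)\tau(n,g)\quad(n,g\geq0),\qquad Z(1,0)=\tfrac12,\]
with $Z(s,g)=0$ in all other cases. Let also
\[b(s)=12-\frac4{s-1},\qquad u(s)=(s-2)(3s-8)\,b(s).\]

\begin{theorem}[Goulden--Jackson formula, {\cite[Section 5.3]{GJ}}]
For $s\geq2$ and $g\geq0$,
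\begin{equation}\label{eq_GJ}
Z(s,g)=u(s)Z(s-2,g-1)+b(s)\sum_{\substack{s_1+s_2=s\\h_1+h_2=g}}Z(s_1,h_1)Z(s_2,h_2).
\end{equation}
\end{theorem}

This is the usual recurrence, written in the variable $s=n+2$. We use two properties of the coefficients $b(j)$, $j\geq2$, and $u(j)$, $j\geq3$.
\begin{itemize}
\item[(P1)] Both $b(j)$ and $u(j)/j^2=(1-\frac2j)(3-\frac8j)b(j)$ are increasing, with values in $[1,36]$.
\item[(P2)] For some absolute constant $\kappa$, lowering $j$ by $1$ or $2$ (within the above ranges) divides $b(j)$ and $u(j)$ by at most $e^{\kappa/j}$. Indeed, both are positive rational functions of $j$.
\end{itemize}
In particular, \eqref{eq_GJ} and (P1) give, for $s\geq3$,
\begin{equation}\label{eq_easy}
s^2Z(s-2,g-1)\leq Z(s,g)\qquad\text{and}\qquad\sum_{\substack{s_1+s_2=s\\h_1+h_2=g}}Z(s_1,h_1)Z(s_2,h_2)\leq Z(s,g).
\end{equation}

\subsection{Additional results}

In this subsection, a \emph{tree} is a rooted plane tree whose nodes are leaves, unary or binary. Its \emph{genus} is its number of unary nodes, and its \emph{size} is its number of leaves plus twice its genus. A tree of size $s$ and genus $g$ has $s-2g\geq1$ leaves and $2s-3g-1$ nodes, hence between $s/2$ and $2s$ nodes. We write $|x|$ for the size of the subtree rooted at a node $x$. A node is not counted among its own ancestors or descendants.

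Give weight $1/2$ to each leaf, $u(|x|)$ to each unary node $x$, and $b(|x|)$ to each binary node $x$. The weight $w(a)$ of a tree $a$ is the product of the weights of its nodes. Decomposing trees at the root gives exactly~\eqref{eq_GJ}, so
\[Z(s,g)=\sum_{a\text{ of size }s\text{ and genus }g}w(a).\]

The first lemma comes from removing a node, as in R\'emy's count of binary trees~\cite{Remy}.

\begin{lemma}[Pruning]\label{lem_prune}
Let $\eps\in(0,1/2)$ and let $s$ be large enough.
\begin{itemize}
\item[(i)] If $g\geq\eps s$, then $Z(s,g)\leq Cs^2Z(s-2,g-1)$.
\item[(ii)] If $s-2g\geq\eps s$, then $Z(s,g)\leq CZ(s-1,g)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a$ have size $s$ and genus $g$. Call a node $x$ \emph{removable} if it is unary, or if it is a leaf with a binary parent. In the first case, delete $x$ and put its child in its place. In the second, delete $x$ and its parent, and put the sibling of $x$ in the place of the parent. The resulting tree $a\setminus x$ has size and genus $(s-2,g-1)$ in the first case, and $(s-1,g)$ in the second. A given tree arises from at most $6s$ pairs $(a,x)$, since there are three possible insertions above each of its nodes.

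Let $w_x$ be the product of the weights of the deleted nodes. Among the other nodes, only the ancestors of $x$ change weight, so by (P2)
\begin{equation}\label{eq_prune}
w(a)\leq w_x\,e^{\kappa D(x)}\,w(a\setminus x),\qquad\text{where}\quad D(x)=\sum_{y\text{ ancestor of }x}\frac1{|y|}.
\end{equation}
A node $y$ has at most $|y|$ removable descendants. The sum of $D(x)$ over removable $x$ is therefore at most the number of nodes, which is at most $2s$. Hence all but at most $\eps s/2$ removable nodes satisfy $D(x)\leq4/\eps$. Call these \emph{good}.

(i) Every tree $a$ has at least $\eps s/2$ good unary nodes $x$, and $w_x\leq36s^2$. Summing~\eqref{eq_prune} over these pairs $(a,x)$ gives
\[\frac{\eps s}2\,Z(s,g)\leq 36s^2\,e^{4\kappa/\eps}\cdot6s\,Z(s-2,g-1).\]

(ii) Each leaf is either removable, with $w_x\leq6$, or the only child of a unary node of weight $u(3)=10$. So every tree $a$ has at least $\eps s/2$ good nodes with $w_x\leq10$. Summing~\eqref{eq_prune} over these gives
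\[Z(s,g)\leq CZ(s-1,g)+CZ(s-2,g-1).\]
By~\eqref{eq_easy}, the last term is at most $Z(s,g)/2$ when $s$ is large.
\end{proof}

The second lemma strengthens the second inequality of~\eqref{eq_easy}. The idea is that grafting a large tree onto another one increases the weight of every unary node above the graft.

\begin{lemma}[Grafting]\label{lem_graft}
Let $\eps\in(0,1/2)$. For $s$ large enough and $g\geq\eps s$,
\[\sum_{\substack{s_1+s_2=s\\h_1+h_2=g,\ h_1\geq h_2}}\left(s_2+\mathbf 1_{h_2\geq1}\frac{s^2}{s_2^2}\right)Z(s_1,h_1)Z(s_2,h_2)\leq CZ(s,g).\]
\end{lemma}

\begin{proof}
Consider all triples $(a_1,a_2,z)$, where $a_1,a_2$ are trees whose sizes $s_1,s_2$ and genera $h_1,h_2$ are as in the sum, and $z$ is a node of $a_2$. Note that $s_1>2h_1\geq g\geq\eps s$. Let $k(z)$ be the number of unary ancestors of $z$.

Insert a new binary node just above $z$. Its right child is $z$, and its left child is a new unary node $y$, below which we attach $a_1$. This gives a tree $a$ of size $s+2$ and genus $g+1$. By (P1), the two new nodes contribute a factor at least $(\eps s)^2$, and no old node loses weight. Moreover, a unary ancestor of $z$ sees its size go from some $j\leq s_2$ to $j+s_1+2$, so its weight is multiplied by at least $(1+s_1/j)^2\geq(s/s_2)^2$. Thus
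\[w(a)\geq(\eps s)^2\,(s/s_2)^{2k(z)}\,w(a_1)w(a_2).\]

For each $k$, the construction is injective on the triples with $k(z)=k$. Indeed, the unary nodes of $a$ with exactly $k$ unary ancestors have disjoint subtrees. The node $y$ is one of them, and its subtree contains $h_1+1>(g+1)/2$ unary nodes, that is, more than half of those of $a$. This determines $y$, and hence the triple. With Lemma~\ref{lem_prune}(i), we get
\[\sum_{(a_1,a_2,z):\,k(z)=k}(s/s_2)^{2k}\,w(a_1)w(a_2)\leq\frac{Z(s+2,g+1)}{(\eps s)^2}\leq CZ(s,g).\]
Multiply by $(1-\eps)^{2k}$ and sum over $k\geq0$. Writing $r=(1-\eps)s/s_2\geq1$, we obtain
\[\sum_{(a_1,a_2)}w(a_1)w(a_2)\sum_{z\in a_2}r^{2k(z)}\leq CZ(s,g).\]
The inner sum has at least $s_2/2$ terms, all at least $1$. If $h_2\geq1$, the child of a unary node contributes a term at least $r^2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_enum}]
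Set $s=m+4$ and use both lemmas with $\eps/2$ in place of $\eps$. Lemma~\ref{lem_prune}(ii) gives~\eqref{eq_a}, and applying it twice gives
\begin{equation}\label{eq_back}
Z(s,g)\leq Cm\,\tau(m,g).
\end{equation}
Then~\eqref{eq_b} follows from the first inequality of~\eqref{eq_easy}.

Comparing $s_2$ with $s^{2/3}$ shows that $s_2^2+s^2/s_2\geq s^{4/3}$. Lemma~\ref{lem_graft} therefore implies
\begin{equation}\label{eq_key}
\sum_{\substack{s_1+s_2=s\\h_1+h_2=g,\ h_1\geq h_2\geq1}}\frac{Z(s_1,h_1)Z(s_2,h_2)}{s_2}\leq Cs^{-4/3}Z(s,g)\leq Cm^{-1/3}\tau(m,g).
\end{equation}
In~\eqref{eq_c} and~\eqref{eq_d}, put $s_i=n_i+2$, so that $s_1+s_2=s$ and $\tau(n_i,h_i)\leq Z(s_i,h_i)/s_i$. In a non-zero term, $h_i\geq g/2$ forces $s_i\geq\eps m$. For~\eqref{eq_c}, we may assume $h_1\geq h_2$ at the cost of a factor $2$. Then $1/s_1\leq C/m$, and~\eqref{eq_key} concludes. For~\eqref{eq_d}, the terms with $h_1\geq h_2$ are bounded by~\eqref{eq_key}. The others have $1/s_2\leq C/m$, so they add up to at most $CZ(s,g)/m$ by~\eqref{eq_easy}, and~\eqref{eq_back} concludes.
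\end{proof}

\subsection{The genus ratio: proof of Theorem~\ref{thm_ratio}}

This subsection is not needed for Theorem~\ref{thm_sepsys}. Let $s=n+2$, $g=g_n$ and $\lambda=\lambda(\theta)$, and divide~\eqref{eq_GJ} by $Z(s,g)$. Consider the sum on the right. By Lemma~\ref{lem_graft} and symmetry, the terms with $h_1,h_2\geq1$ contribute $O(s^{-2/3})$, because $s_2+s^2/s_2^2\geq s^{2/3}$. By the same lemma, the terms with $h_2=0$ and $s_2>J$ contribute $O(1/J)$, uniformly in $n$. For fixed $j$, the term with $h_2=0$ and $s_2=j$ tends to $Z(j,0)\lambda^j$ by~\eqref{eq_size}. The terms with $h_1=0$ are symmetric, so the sum converges to
\[2\sum_{j\geq1}Z(j,0)\lambda^j=\lambda+2\lambda^2H(\lambda),\qquad\text{where}\quad H(x)=\sum_{k\geq0}(3k+2)\tau(k,0)x^k.\]
Moreover $b(s)\to12$, and by~\eqref{eq_size} again,
\[u(s)\frac{Z(s-2,g-1)}{Z(s,g)}\sim36\lambda^2\,\frac{n^2\tau(n,g-1)}{\tau(n,g)}.\]
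This proves Theorem~\ref{thm_ratio} with\footnote{The final formula in~\cite{Louf25} has $\lambda^4$ in the denominator. This appears to be a misprint, as the limiting form of the recurrence written there also leads to $\lambda^2$.}
\begin{equation}\label{eq_psi}
\psi(\theta)=\frac{1-12\lambda-24\lambda^2H(\lambda)}{36\lambda^2}.
\end{equation}

\section{Preliminaries: geometry}

Both results of this section are deterministic. We fix $t\in\T(2n,g)$ with $g\geq2$, and call $S$ its surface.

\subsection{From a separating cycle to a small subgraph}

\begin{lemma}\label{lem_subgraph}
If $\sepsys(t)\leq L$, then $t$ has a subgraph $K$ with at most $L$ edges, made of a tree and one or two additional edges between its vertices, such that cutting along $K$ gives one of the following:
\begin{enumerate}
\item two pieces with one boundary each, of genera $h_1,h_2\geq1$, where $h_1+h_2=g$;
\item one piece with one boundary, of genus $g-1$;
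\item one piece with three boundaries, of genus $g-2$;
\item a piece of genus $h_1\geq0$ with two boundaries and a piece of genus $h_2\geq1$ with one boundary, where $h_1+h_2=g-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be an SNCC of length at most $L$, and let $R$ be a spanning tree of the graph traced by $c$. Contract $R$ to a point $o$. This changes neither the topology of $S$ nor the complement of a subgraph containing $R$. The other edges of $c$ become simple loops that meet only at $o$, and $c$ becomes a product of these loops and their inverses.

If one of the loops is separating and non-contractible, let $K$ consist of $R$ and this edge. Neither side of the loop is a disc, so we are in case~1.

Otherwise, every non-contractible loop has a non-zero homology class. Since $c$ is non-contractible, there is such a loop $\alpha$. No non-zero power of $\alpha$ is null-homologous, so $c$ does not belong to the subgroup $\langle\alpha\rangle$ of $\pi_1(S,o)$. Hence one of the loops, say $\beta$, does not belong to $\langle\alpha\rangle$ either. Let $K=R\cup\alpha\cup\beta$.

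If $\alpha$ and $\beta$ cross at $o$, a regular neighbourhood of their union is a one-holed torus, and we are in case~2. If not, it is a pair of pants whose boundaries run along $\alpha$, $\beta$ and $\alpha\beta^{\pm1}$. Neither of the first two bounds a piece by itself, because $\alpha$ and $\beta$ are non-zero in homology. So either all three lie on the same piece (case~3), or the first two lie on one piece and the third bounds another. That other piece is not a disc, since $\beta\notin\langle\alpha\rangle$, and this is case~4. In each case the total genus is given by additivity of the Euler characteristic.
\end{proof}

\subsection{A short commutator}

\begin{lemma}\label{lem_upper}
We have $\sepsys(t)\leq 8\frac ng\log n+12$.
\end{lemma}

\begin{proof}
Write $v(\cdot)$ and $e(\cdot)$ for numbers of vertices and edges, and let $q=n/(n-g)$, so that $\log q\geq g/n$. Add to a spanning tree of $t$ a set of $2g$ edges whose fundamental cycles form a basis of $H_1(S;\Q)$. The resulting graph has $n+1$ edges and $n+2-2g\leq n-g$ vertices. It therefore has a minimal subgraph $G$ with $e(G)>q\,v(G)$, and $H_1(G;\Q)$ injects into $H_1(S;\Q)$. Every non-empty set $X$ of vertices of $G$ meets more than $q|X|$ edges of $G$, as otherwise deleting $X$ would contradict minimality.

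Fix a vertex $o$ of $G$, and let $G_i$ be the subgraph of $G$ induced by the ball of radius $i$ around $o$ in $G$. By the above, $e(G_i)>q\,v(G_{i-1})$ for all $i\geq1$. If $e(G_i)\leq v(G_i)$ for all $1\leq i\leq j$, it follows that $n\geq v(G_j)\geq q^j$. Hence $e(G_i)>v(G_i)$ for some $i\leq\frac ng\log n+1$.

A breadth-first spanning tree of this $G_i$, rooted at $o$, misses at least two edges. They define cycles $\alpha,\beta$ based at $o$, of length at most $2i+1$, that are linearly independent in $H_1(S;\Q)$. The subgroup of $\pi_1(S,o)$ that they generate is not cyclic, hence not abelian. So $\alpha\beta\alpha^{-1}\beta^{-1}$ is an SNCC, of length at most $8i+4$.
\end{proof}

\section{Proof of Theorem~\ref{thm_sepsys}}

Lemma~\ref{lem_upper} gives the upper bound with $B=9/\theta$.

For the lower bound, let $n$ be large, $g=g_n$, $1\leq\ell\leq\log n$ and $m=n+\ell$. Constants now depend only on $\theta$. Let $N_\ell$ be the number of triangulations $t\in\T(2n,g)$ that contain a subgraph $K$ as in Lemma~\ref{lem_subgraph} with exactly $\ell$ edges. We bound $N_\ell$ by encoding $t$.

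First, record $K$ as a map. Mark one corner in each of its faces, of which there are at most three, and number the faces so that those bounding the same piece are consecutive. Since $K$ is a plane tree with at most four half-edges added, the number of possible records is at most $4^\ell$ times a polynomial in $\ell$, hence at most $C^\ell$.

Next, forget the root of $t$ and cut along $K$. Fill each boundary with a disc, triangulated by joining a new central vertex to all the vertices of that boundary, and mark the oriented edge from the centre to the marked corner. This adds $2\ell$ triangles, so we obtain one or two triangulations with $2m$ faces in total. Root each of them at its first marked edge. In a triangulation with $2n_i$ faces, there are at most $6n_i$ choices for each further marked edge.

These data determine $t$ up to its root, for which there are at most $6n$ choices. Indeed, the marked edges identify the central vertices. Deleting the triangles around them gives back the pieces, and the map $K$ with its marked corners tells which boundary edges to glue together. The four cases of Lemma~\ref{lem_subgraph} thus give
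\begin{multline*}
N_\ell\leq6n\,C^\ell\Bigg(\sum_{\substack{n_1+n_2=m\\h_1+h_2=g,\ h_1,h_2\geq1}}\tau(n_1,h_1)\tau(n_2,h_2)+\tau(m,g-1)\\
+(6m)^2\tau(m,g-2)+\sum_{\substack{n_1+n_2=m\\h_1+h_2=g-1,\ h_2\geq1}}6n_1\tau(n_1,h_1)\tau(n_2,h_2)\Bigg).
\end{multline*}

Apply Proposition~\ref{prop_enum} with $\eps=\frac12\min(\theta,\frac12-\theta)$. The first term in the bracket is at most $Cm^{-4/3}\tau(m,g)$ by~\eqref{eq_c}. By~\eqref{eq_b} and~\eqref{eq_d} in genus $g-1$, each of the other three is at most $C\tau(m,g-1)$, which is at most $Cm^{-2}\tau(m,g)$ by~\eqref{eq_b}. Finally, $\tau(m,g)\leq C^\ell\tau(n,g)$ by~\eqref{eq_a}. Altogether,
\[N_\ell\leq C^\ell n^{-1/3}\tau(n,g).\]
By Lemma~\ref{lem_subgraph}, there is therefore a constant $C_0\geq3$ such that, for all $1\leq L\leq\log n$,
\[\mathbb P\big(\sepsys(\bT)\leq L\big)\leq\sum_{1\leq\ell\leq L}\frac{N_\ell}{\tau(n,g)}\leq C_0^L\,n^{-1/3}.\]
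Take $A=1/(4\log C_0)$ and $L=A\log n$. The right-hand side is then $n^{-1/12}$, which tends to $0$.\qed

\section{Discussion}

\subsection{Enumeration}

The two bounds on $\theta$ have separate roles in the trees. The condition $\theta>0$ provides linearly many unary nodes, which is all that Lemma~\ref{lem_graft} needs. The condition $\theta<1/2$ provides linearly many leaves, which keeps the cost of the added triangles exponential in $\ell$. The exact coefficients of the recurrence play no part in Theorem~\ref{thm_sepsys} beyond (P1) and (P2). With its stronger inputs, \cite{Louf25} obtains $m^{-2+o(1)}$ in place of $m^{-4/3}$ in~\eqref{eq_c}. In Theorem~\ref{thm_sepsys}, this difference affects only the value of $A$.

\subsection{Geometry}

We have not tried to optimise $B$ either, and for small $\theta$ the bound of~\cite{CHM} gives a better value, of order $\theta^{-1/2}$. Our arguments do not address the conjectures of~\cite{Louf25} that $\sepsys(\bT)/\log n$ converges in probability and that $\bT$ has a simple SNCC of logarithmic length.

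\end{document}
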